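\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\kk}{\Bbbk}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GGm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\G}{\Gamma}
\newcommand{\SA}{\mathscr{A}}
\newcommand{\SB}{\mathscr{B}}
\newcommand{\SC}{\mathscr{C}}
\newcommand{\SO}{\mathscr{O}}
\newcommand{\SP}{\mathscr{P}}
\newcommand{\ST}{\mathscr{T}}
\newcommand{\BG}{\operatorname{\mathscr{BG}}}
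\newcommand{\val}{\operatorname{val}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\ol}{\overline}

\begin{document}

\title{Non-archimedean Amoebas and Chow Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{amoeba, tropical variety, Bieri-Groves set, Chow form}

\begin{abstract}
   We give a short proof of the theorem of Einsiedler, Kapranov, and
   Lind that the tropical variety of an irreducible $r$-dimensional
   subvariety of a torus equals its Bieri-Groves set and is a rational
   polyhedral set of pure dimension $r$. Both sets are computed by one
   formula in the coefficients of a Chow form, and lifting a point
   comes down to finding a root of a polynomial in one variable. The
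   Bieri-Groves theorem is proved along the way. We use no analytic
   spaces, Gr\"obner theory, or quantifier elimination. The method also
   gives an elementary proof of connectedness and an explicit tropical
   basis.
\end{abstract}

\maketitle

\section{Amoebas and valuations}

\subsection{Generalities}

Let $\kk$ be a field with a nontrivial valuation
$v\colon\kk\to\RR\cup\{\infty\}$. We suppose that $\kk$ is either
complete, as in \cite{EKL}, or algebraically closed. In both cases $v$
has exactly one extension to an algebraic closure $K$ of $\kk$. The
group $\G=v(K^\times)$ is a dense $\QQ$-subspace of $\RR$. For a point
$\bz$ with nonzero coordinates in any valued field, write
$\val(\bz)=(v(z_1),\dots,v(z_d))$.

\begin{definition}
   Let $X$ be a closed subvariety of the torus $\GGm^d$ over $\kk$,
   with coordinate functions $\bx=(x_1,\dots,x_d)$. Its
   \textit{tropical variety} $\ST(X)\subset\RR^d$ is the closure of
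   $\val(X(K))$, and its \textit{amoeba} is $\SA(X)=-\ST(X)$. Its
   \textit{Bieri-Groves set} $\BG(X)$ consists of the vectors
   $(w(x_1),\dots,w(x_d))$, where $w\colon\kk[X]\to\RR\cup\{\infty\}$
   runs over the ring valuations extending $v$.
\end{definition}

\subsection{Extending valuations}

All our valuations are real valued. We need two standard facts about a
field $E$ with a possibly trivial valuation $v$
\cite[Ch.~VI, \S\S3, 8, 10]{Bourbaki}.

\smallskip
(V1) The valuation extends to every algebraic extension of $E$.

(V2) For each $\bs\in\RR^n$ the rule
$\sum c_{\bn}\bt^{\bn}\mapsto\min\{v(c_{\bn})+\bn\cdot\bs\}$ defines a
valuation on $E(t_1,\dots,t_n)$, the \textit{Gauss valuation} with
weights $\bs$. When $\bs=\bzero$, the residues of the $t_i$ are
algebraically independent over the residue field of~$E$.
\smallskip

A ring valuation $w$ on $\kk[X]$ induces a valuation on the fraction
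field of $\kk[X]/w^{-1}(\infty)$, which extends to an algebraic closure
$L$ of that field. The images of the $x_i$ form a point of $X(L)$.
Conversely, a point $\bz$ of $X$ over a valued extension gives the ring
valuation $f\mapsto v(f(\bz))$. Therefore
\begin{equation}\label{eqn:BG}
   \BG(X)=\bigcup_L\val(X(L)),
\end{equation}
where $L$ runs over the algebraically closed valued extensions of $K$.

\subsection{Conventions}

A \textit{$\G$-rational polyhedron} is a subset of $\RR^d$ cut out by
finitely many inequalities $\bn\cdot\bu\ge\gamma$ with $\bn\in\ZZ^d$ and
$\gamma\in\G$. Its points with coordinates in $\G$ are dense in it. A
finite union of such polyhedra is a \textit{$\G$-rational polyhedral
set}, and has \textit{pure dimension $r$} if the polyhedra can all be
taken $r$-dimensional.

The valuation ring of a valued field is written $\SO$, and a bar denotes
reduction to the residue field. A polynomial is \textit{normalized} if
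the least valuation of its coefficients is $0$. The residue field of an
algebraically closed field is algebraically closed, and so is infinite.

\section{Main results and examples}

\subsection{The theorems of Einsiedler, Kapranov, and Lind}

Our purpose is to prove the following result
\cite[Thm.~2.2.5]{EKL}, including the part of it that is due to Bieri
and Groves \cite{BG}.

\begin{theorem}\label{thm:main}
   Let $X\subset\GGm^d$ be irreducible of dimension $r$. Then
   $\ST(X)=\BG(X)$. This set, and hence also $\SA(X)$, is a
   $\G$-rational polyhedral set of pure dimension $r$.
\end{theorem}

The proof occupies Section \ref{sec:proofs}. In Section
\ref{sec:applications} we add a proof of its companion
\cite[Thm.~2.2.7]{EKL}.

\begin{theorem}\label{thm:connected}
   The tropical variety of an irreducible $X\subset\GGm^d$ is
   connected.
\end{theorem}

\begin{remark}
   The original proof of Theorem \ref{thm:main} takes the structure of
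   $\BG(X)$ from \cite{BG} and finds points of $X(K)$ with the
   Nullstellensatz for affinoid algebras; see also Draisma
   \cite{Draisma}. Payne \cite{Payne} reduces the lifting of points to
   the hypersurface case by a generic monomial projection, whose choice
   relies on a polyhedral structure obtained beforehand. The book of
   Maclagan and Sturmfels \cite[Chs.~2--3]{MS} also uses projections,
   and gets the polyhedral structure from the Gr\"obner complex. Other
   lifting arguments work over Puiseux series \cite{JMM,Katz1} or use
   dimension theory over valuation rings \cite{OP}. One can also start
   from quantifier elimination for algebraically closed valued fields;
   see Ducros \cite{Ducros}.

   In the proof below, lifting, polyhedrality, and independence of the
   field all come from a single formula, with no induction on dimension
   and no reduction to hypersurfaces in a torus. Besides (V1) and (V2),
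   it uses only basic dimension theory over a field and the properness
   of projective varieties.
\end{remark}

\subsection{Amoebas and Chow forms}\label{subsec:chow}

Embed $\GGm^d$ as a closed subvariety of affine $2d$-space by
\begin{displaymath}
   \iota(\bz)=(z_1,\dots,z_d,z_1^{-1},\dots,z_d^{-1}),
\end{displaymath}
regarded as a column vector. The reason for this choice is that
$\val(\bz)=\bzero$ exactly when all entries of $\iota(\bz)$ lie in
$\SO$.

Let $X\subset\GGm^d$ have pure dimension $r$ over an algebraically
closed field $E$, and let $Y\subset\PP^{2d}$ be the projective closure
of $\iota(X)$. Thus the points $p=(p_0:\dots:p_{2d})$ of $Y$ with
$p_0\ne0$ are the points $(1:\iota(\bz))$ with $\bz\in X$. We write an
$(r+1)\times(2d+1)$ matrix as $M=(b,a)$. Here $b$ is its initial column,
with entries $b_0,\dots,b_r$, and $a=(a_{ij})$, with $0\le i\le r$ and
$1\le j\le2d$, has rows $a_0,\dots,a_r$.

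\begin{definition}
   A \textit{Chow form} of $X$ is a nonzero polynomial $F\in E[b,a]$
   such that, for every algebraically closed $L\supset E$ and every
   matrix $M$ over~$L$,
   \begin{equation}\label{eqn:chow}
      F(M)=0\quad\Longleftrightarrow\quad
      Mp=0\text{ for some }p\in Y(L).
   \end{equation}
\end{definition}

Chow forms exist (Proposition \ref{prop:chow}). If $X$ is irreducible of
dimension $r$ over $\kk$, then it has pure dimension $r$ over $K$, and
we take its Chow form over $K$.

Assign weights in $\ZZ^d$ to the variables by
\begin{displaymath}
   \bn(b_i)=\bzero,\qquad \bn(a_{ij})=-\be_j,\qquad
   \bn(a_{i,d+j})=\be_j\qquad(1\le j\le d),
\end{displaymath}
where $\be_1,\dots,\be_d$ is the standard basis. The weight $\bn(m)$ of
a monomial $m$ is the sum of the weights of its factors.

\begin{definition}
   Let $G=\sum c_m m$ be any nonzero polynomial in $(b,a)$ over a valued
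   field. For each monomial $m$ occurring in $G$ put
   \begin{displaymath}
      \ell_m(\bu)=v(c_m)+\bn(m)\cdot\bu,\qquad
      \SP_m=\{\bu\in\RR^d:\ell_m(\bu)=\min_{m'}\ell_{m'}(\bu)\}.
   \end{displaymath}
   Let $\SP(G)$ be the union of the $\SP_m$ over those $m$ that
   \textit{involve $b$}, that is, are divisible by some $b_i$. We call
   these $\SP_m$ the \textit{pieces} of $\SP(G)$.
\end{definition}

\begin{theorem}\label{thm:formula}
   Let $X\subset\GGm^d$ have pure dimension $r$ over $K$, and let $F$ be
   a Chow form of $X$. For every algebraically closed valued extension
   $L$ of $K$,
   \begin{displaymath}
      \val(X(L))=\SP(F)\cap v(L^\times)^d.
   \end{displaymath}
\end{theorem}

\begin{examples}
   (a) For a point $X=\{c\}\subset\GGm$ we have
   $F=b_0+c\,a_{01}+c^{-1}a_{02}$. The functions $\ell_m$ are $0$,
   $v(c)-u$, and $u-v(c)$. The first is minimal only at $u=v(c)$.

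   (b) Let $X\subset\GGm^2$ be the curve $x_2=c$, and put
   $\beta_i=b_i+c\,a_{i2}+c^{-1}a_{i4}$. Then $F$ is the resultant of the
   two quadratics $a_{i1}x_1^2+\beta_ix_1+a_{i3}$, namely
   \begin{displaymath}
      F=(a_{01}a_{13}-a_{03}a_{11})^2
      -(a_{01}\beta_1-a_{11}\beta_0)(a_{13}\beta_0-a_{03}\beta_1).
   \end{displaymath}
   With $t=u_2-v(c)$, the functions $\ell_m$ are $0,\pm t,\pm2t$, and
   the monomials involving $b$ give $0$ and $\pm t$. So $\SP(F)$ is the
   line $u_2=v(c)$.
\end{examples}

\begin{remark}
   Kapranov, Sturmfels, and Zelevinsky \cite{KSZ} related the weights of
   a Chow form to toric degenerations, and Katz \cite{Katz1}, Fink
   \cite{Fink}, and Tripoli \cite{Tripoli} studied the connection with
   tropical varieties. The closest precedent for Theorem
   \ref{thm:formula} is Katz \cite[Sec.~5]{Katz2}. He shows that the
   Chow form determines $\ST(X)$, and that $\ST(X)$ lies in the
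   $r$-skeleton of the complex of domains of linearity of
   $\min_m\ell_m$. His argument takes the fundamental results on
   tropical varieties as known and uses the compatibility of Chow forms
   with flat degeneration. Here we go in the opposite direction. The
   embedding $\iota$ turns membership in $\ST(X)$ into a test on
   monomials, which can be verified directly from \eqref{eqn:chow}.
\end{remark}

\section{Chow forms and proof of the main theorem}\label{sec:proofs}

\subsection{Reminder on Chow forms}

The following fact is classical (\cite{CW}; see \cite[Ch.~3]{GKZ}) and
involves no valuations. We recall the usual proof.

\begin{proposition}\label{prop:chow}
   Every $X\subset\GGm^d$ of pure dimension $r$ over an algebraically
   closed field has a Chow form.
\end{proposition}

\begin{proof}
   We can multiply the forms of the components, so assume that $Y$ is
   irreducible. The variety $I=\{(p,M):p\in Y,\ Mp=0\}$ is a vector
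   bundle of rank $2d(r+1)$ over $Y$. It is therefore irreducible, of
   dimension one less than the space of matrices. The projection
   $(p,M)\mapsto M$ is proper. It has a finite nonempty fiber, since $r$
   general hyperplanes through a point of $Y$ cut $Y$ in a finite set.
   Hence its image is a hypersurface $\{F=0\}$. A surjective morphism of
   varieties is surjective on points over any algebraically closed
   extension, which gives \eqref{eqn:chow}.
\end{proof}

\subsection{Integral points. Proof of Theorem \ref{thm:formula}}

Multiplying $G$ by a nonzero scalar does not change the sets $\SP_m$.
If $G$ is normalized, the definition of $\SP(G)$ says that
\begin{equation}\label{eqn:origin}
   \bzero\in\SP(G)\quad\Longleftrightarrow\quad
   \ol G\text{ involves }b.
\end{equation}
As in \cite{EKL}, other points are moved to the origin by translation.
For a point $\bc$ of the torus, let $D$ be the diagonal matrix with
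diagonal $\iota(\bc)$, and put
\begin{displaymath}
   G_{\bc}(b,a)=G(b,aD^{-1})=\sum c_m\bc^{\bn(m)}m.
\end{displaymath}
The pieces of $\SP(G_{\bc})$ are those of $\SP(G)$ translated by
$-\val(\bc)$. Since $\iota(\bc^{-1}\bz)=D^{-1}\iota(\bz)$, a Chow form
$F$ of $X$ gives the Chow form $F_{\bc}$ of $\bc^{-1}X$.

\begin{lemma}\label{lem:easy}
   Let $G\ne0$ be a polynomial over a field $E$ with a possibly trivial
   valuation. If $\bz\in(E^\times)^d$ satisfies $G(-a\,\iota(\bz),a)=0$
   identically in $a$, then $\val(\bz)\in\SP(G)$.
\end{lemma}

\begin{proof}
   Replacing $G$ by $G_{\bz}$ and $\bz$ by $(1,\dots,1)$, we may assume
   that $\val(\bz)=\bzero$. Normalize $G$. The nonzero polynomial
   $\ol G$ becomes zero when $-a\,\iota(\ol\bz)$ is substituted for $b$,
   so it involves $b$.
\end{proof}

\begin{lemma}\label{lem:lift}
   Let $F$ be a normalized Chow form of a variety $X$ over an
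   algebraically closed valued field $L$. Let $M(t)=(b,a)$ be a matrix
   in which $b_0=t$ is a variable and all other entries are in $\SO$.
   Suppose that $f(t)=F(M(t))$ has nonconstant reduction. Then there is
   a $\bz\in X(L)$ with
   \begin{displaymath}
      \val(\bz)=\bzero\qquad\text{and}\qquad
      b_i=-a_i\,\iota(\bz)\quad(1\le i\le r).
   \end{displaymath}
\end{lemma}

\begin{proof}
   The polynomial $f$ has a root $t_0\in\SO$. Otherwise
   $f=f(0)\prod(1-t/\alpha)$ with all $v(1/\alpha)>0$, and $\ol f$ would
   be constant. By \eqref{eqn:chow} there is a $p\in Y(L)$ with
   $M(t_0)p=0$. Scale $p$ so that its coordinates lie in $\SO$ and some
   $p_j$ equals~$1$.

   Suppose that $v(p_0)>0$. For any $t\in\SO$ the vector $M(t)p$ has
   entries $(t-t_0)p_0,0,\dots,0$. Subtracting $(t-t_0)p_0$ from the
   $(0,j)$ entry of $M(t)$ therefore gives a matrix $M'$ with $M'p=0$,
   so that $F(M')=0$. But $M'$ and $M(t)$ have the same reduction. Hence
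   $\ol f$ vanishes on the whole of the infinite residue field, a
   contradiction.

   Thus $p_0$ is a unit. This means that $p=(1:\iota(\bz))$, where
   $\bz\in X(L)$ and $\iota(\bz)$ has entries in $\SO$. So
   $\val(\bz)=\bzero$, and the remaining equations are rows of
   $M(t_0)p=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
   If $\bz\in X(L)$, every matrix $(-a\,\iota(\bz),a)$ annihilates
   $(1:\iota(\bz))$. By \eqref{eqn:chow},
   \begin{equation}\label{eqn:identity}
      F(-a\,\iota(\bz),a)=0\quad\text{identically in }a,
   \end{equation}
   and Lemma \ref{lem:easy} gives $\val(\bz)\in\SP(F)$.

   Conversely, let $\bu\in\SP(F)\cap v(L^\times)^d$. After a translation
   over $L$ we may assume that $\bu=\bzero$. Normalize $F$. By
   \eqref{eqn:origin}, $\ol F$ involves some $b_i$, say $b_0$. As the
   residue field is infinite, the other variables can be given values in
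   $\SO$ for which the reduction remains nonconstant in $b_0$. Now apply
   Lemma~\ref{lem:lift}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $F$ be a Chow form of $X$ over $K$. By its definition $\SP=\SP(F)$ is
a $\G$-rational polyhedral set. Theorem \ref{thm:formula} with $L=K$
gives $\val(X(K))=\SP\cap\G^d$, whose closure is $\SP$. By (V2) and (V1),
every $\bu\in\RR^d$ lies in $v(L^\times)^d$ for some $L$. So the same
theorem shows that the union in \eqref{eqn:BG} is $\SP$ as well. Thus
\begin{displaymath}
   \ST(X)=\SP=\BG(X).
\end{displaymath}

Only the dimension remains. The upper bound is the standard one. Any
$r+1$ of the coordinates satisfy a nonzero polynomial relation on $X$,
and at each point of $X(K)$ two terms of that relation have the same
valuation. So every projection of $\SP$ to $r+1$ coordinates lies in
finitely many hyperplanes, and no piece has dimension greater than $r$.

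The union of the $r$-dimensional pieces is closed, and $\SP\cap\G^d$ is
dense in $\SP$. The next lemma therefore finishes the proof. The idea of
examining a neighborhood of a point through valuations of a residue
field goes back to \cite{BG}.

\begin{lemma}\label{lem:pure}
   Every point of $\SP\cap\G^d$ lies in a piece of dimension at
   least~$r$.
\end{lemma}

\begin{proof}
   As before, assume that the point is $\bzero$, that $F$ is normalized,
   and that $\ol F$ involves $b_0$. Let $\kappa$ be the residue field of
   $K$. This time we use Lemma~\ref{lem:lift} with a generic matrix.
   Adjoin to $K$ indeterminates $b'_1,\dots,b'_r$ and $a'=(a'_{ij})$,
   take the Gauss valuation with weights $\bzero$, and extend it to an
   algebraic closure $L$. The residues of these indeterminates are
   algebraically independent over $\kappa$, so the lemma applies. It
   gives $\bz\in X(L)$ with $\val(\bz)=\bzero$ and
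   $b'_i=-a'_i\,\iota(\bz)$ for $1\le i\le r$.

   Put $\zeta=\ol\bz$. The field $\kappa(\ol{a'},\zeta)$ contains the
   $r$ residues $\ol{b'_i}$, which are algebraically independent over
   $\kappa(\ol{a'})$. Hence $r$ of the coordinates of $\zeta$, say
   $\zeta_1,\dots,\zeta_r$, are algebraically independent over $\kappa$.

   Let $\bs\in\RR^r$ be arbitrary. By (V2) and (V1) there is a valuation
   $w$ on $\kappa(\zeta)$, trivial on $\kappa$, such that the first $r$
   coordinates of $\bu=(w(\zeta_1),\dots,w(\zeta_d))$ form $\bs$.
   Reducing \eqref{eqn:identity} gives $\ol F(-a\,\iota(\zeta),a)=0$.
   By Lemma \ref{lem:easy}, applied to $\ol F$ and $w$, the minimum of
   $\bn(m)\cdot\bu$ over the monomials of $\ol F$ is attained at some
   $m$ involving $b$. These monomials have coefficients of valuation $0$
   in $F$, while all other coefficients of $F$ have positive valuation.
   Hence $\epsilon\bu\in\SP_m$ for all small $\epsilon\ge0$.

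   It follows that the linear spans of the finitely many pieces
   containing $\bzero$ project onto subspaces that cover $\RR^r$. One of
   these pieces must have dimension at least $r$.
\end{proof}

\section{Connectedness and tropical bases}\label{sec:applications}

We close with two further uses of the functions $\ell_m$. Neither is
needed for Theorem \ref{thm:main}.

\subsection{Moving finite sets. Proof of Theorem \ref{thm:connected}}

The proof in \cite{EKL} rests on Conrad's theorem on irreducible rigid
spaces. Cartwright and Payne \cite{CP} use the connectedness of
Berkovich spaces, and outline an alternative through Zariski's
connectedness theorem. We reduce to curves, as in \cite{FR}, and borrow
from the complex case \cite[Ch.~VII, \S2]{Shafarevich} the device of a
function with only one pole. We then follow the fibers of this function
along a path of Gauss valuations, which is a segment of Berkovich's
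projective line \cite{Berkovich}.

The fibers are tracked by their Chow forms. Here $b$ is a single
variable, $a$ is a single row, and $\|\cdot\|$ is the maximum norm.

\begin{lemma}\label{lem:distance}
   Let $\bz_1,\dots,\bz_e$ be points of the torus over a valued field,
   and write $\prod_j(b+a\,\iota(\bz_j))=\sum c_m m$. Then for
   $\delta\ge0$ and $\bu\in\RR^d$,
   \begin{displaymath}
      \sum_{j=1}^e\max\{\delta,\|\bu-\val(\bz_j)\|\}
      =-\min_m\{v(c_m)+\bn(m)\cdot\bu-\delta\deg_b m\}.
   \end{displaymath}
\end{lemma}

\begin{proof}
   Use the Gauss valuation in which $b$ has weight $-\delta$ and the row
   $a$ has weights $(-\bu,\bu)$. Its value on the $j$th factor is
   $-\max\{\delta,\|\bu-\val(\bz_j)\|\}$, and its value on the product
   is the minimum on the right.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:connected}]
   The components of $X$ over $K$ are conjugate under
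   $\operatorname{Aut}(K/\kk)$, which preserves $v$. They thus have the
   same tropical variety, and we may assume that $\kk=K$.

   Suppose that $\ST(X)$ is the disjoint union of nonempty closed sets
   $\SB$ and $\SC$. Each of them meets $\val(X(K))$. Any two distinct
   points of an irreducible variety lie on an irreducible curve in it
   \cite[\S6, Lemma]{Mumford}, so we may assume that $X$ is a curve. By
   Theorem \ref{thm:main}, $\SB$ and $\SC$ are then finite unions of
   one-dimensional $\G$-rational polyhedra. Being disjoint, they are at
   a distance $\delta>0$ from each other. By Theorem \ref{thm:formula},
   each contains infinitely many points of $\val(X(K))$.

   Let $S$ be the smooth projective model of $X$, and let
   $S^\circ\subset S$ be the cofinite set where all $x_i$ are units. The
   map $\bx\colon S^\circ\to X$ is the normalization, and so is onto.
   Choose $y_\infty\in S^\circ$ with $\val(\bx(y_\infty))\in\SB$. By the
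   Riemann-Roch theorem there is a nonconstant $g\in K(S)$ whose only
   pole is $y_\infty$. Next choose $y_0\in S^\circ$ with
   $\val(\bx(y_0))\in\SC$, avoiding the finitely many fibers of $g$ that
   are not contained in $S^\circ$. Subtract a constant from $g$ so that
   $g(y_0)=0$. Put $e=[K(S):K(g)]$ and
   \begin{displaymath}
      N=\operatorname{Norm}_{K(S)/K(g)}\bigl(b+a\,\iota(\bx)\bigr)
      =\sum c_m m,\qquad c_m\in K(g).
   \end{displaymath}
   Over an algebraic closure $L$ of $K(g)$ we have
   $N=\prod_{j=1}^e(b+a\,\iota(\bz_j))$, where the $\bz_j\in X(L)$ are
   the conjugates of $\bx$, repeated according to the inseparable
   degree. The fibers of $g$ over $0$ and $\infty$ lie in $S^\circ$.
   Hence the $c_m$ are regular at these two points, and at each of them
   $N$ specializes to the product of $b+a\,\iota(\bx(y))$ over the
   points $y$ of the fiber, counted with multiplicity.

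   For each $s\in[-\infty,\infty]$ we now define values $w_s(c_m)$ and
   points $\bu_1(s),\dots,\bu_e(s)$. If $s$ is finite, let $w_s$ be the
   Gauss valuation on $K(g)$ with $w_s(g)=s$. Extend it to $L$ in any
   way, and put $\bu_j(s)=\val(\bz_j)$. At the ends put
   $w_\infty(c_m)=v(c_m(0))$ and $w_{-\infty}(c_m)=v(c_m(\infty))$, and
   let the $\bu_j(s)$ be the points $\val(\bx(y))$ for $y$ in the
   corresponding fiber. All $\bu_j(s)$ lie in $\BG(X)=\SB\cup\SC$.
   Writing $c_m$ as a quotient of polynomials in $g$, or in $1/g$, we
   see from (V2) that $s\mapsto w_s(c_m)$ is a continuous map
   $[-\infty,\infty]\to\RR\cup\{\infty\}$. By Lemma \ref{lem:distance},
   for each $\eta\ge0$ the function
   \begin{displaymath}
      \phi_\eta(s,\bu)=\sum_j\max\{\eta,\|\bu-\bu_j(s)\|\}
   \end{displaymath}
   is therefore continuous on $[-\infty,\infty]\times\RR^d$. In
   particular $\phi_0(s,\bzero)$ is bounded, so all the $\bu_j(s)$ lie
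   in one compact ball $\Omega$. Consider the continuous function
   \begin{displaymath}
      h(s)=\max_{\bu\in\SC\cap\Omega}(\phi_\delta-\phi_0)(s,\bu)
      =\max_{\bu\in\SC\cap\Omega}\,\sum_j
      \max\{0,\delta-\|\bu-\bu_j(s)\|\}.
   \end{displaymath}
   It vanishes if every $\bu_j(s)$ is in $\SB$, and is at least $\delta$
   otherwise. The first case occurs at $s=-\infty$, where the fiber
   consists of $y_\infty$ alone. The second occurs at $s=\infty$, where
   the fiber contains $y_0$. This contradicts the intermediate value
   theorem.
\end{proof}

\subsection{An explicit tropical basis}

For a Laurent polynomial $f=\sum\gamma_{\bn}\bx^{\bn}$, let $V(f)$ be
the set of $\bu$ at which $\min\{v(\gamma_{\bn})+\bn\cdot\bu\}$ is
attained at least twice, with $V(0)=\RR^d$. Speyer and Sturmfels
\cite{SS} describe $\ST(X)$ as an intersection of such sets. We recover
this description with a specific finite family, namely the classical
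equations of $X$ derived from its Chow form $F$. Expand
\begin{displaymath}
   F(-a\,\iota(\bx),a)=\sum_\mu f_\mu(\bx)\,\mu,
\end{displaymath}
where $\mu$ runs over the monomials in $a$.

\begin{corollary}
   The $f_\mu$ vanish on $X$, and $\ST(X)=\bigcap_\mu V(f_\mu)$.
\end{corollary}

\begin{proof}
   They vanish on $X$ by \eqref{eqn:identity}, so each closed set
   $V(f_\mu)$ contains $\ST(X)$. Let $\bu\notin\ST(X)=\SP(F)$, and
   choose a monomial $\mu$ of $F=\sum c_mm$ with $\ell_\mu(\bu)$
   minimal. Then $\mu$ does not involve $b$, and
   $\ell_m(\bu)>\ell_\mu(\bu)$ for every $m$ that does. By comparing
   weights, $f_\mu-c_\mu$ is an integer combination of the terms
   $c_m\bx^{\bn(m)-\bn(\mu)}$ with $m$ involving $b$. For each of these,
   $v(c_m)+(\bn(m)-\bn(\mu))\cdot\bu>v(c_\mu)$. The minimum for $f_\mu$
   is thus attained only at the constant term, and
   $\bu\notin V(f_\mu)$.
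\end{proof}

\end{document}
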